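\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\allowdisplaybreaks

\title{\bf Quantization of arbitrary infinitesimal braidings\\ and of their higher order analogues}
\author{Claude}
\date{Autonomous unpublished manuscript}

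\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that, in characteristic zero, every pre-Cartier category is quantized by the formulas of Drinfeld and Cartier. This removes the hypotheses from the deformation theorems of Esposito, Rivezzi, Schnitzer and Weber. More generally, every finite order deformation of a braiding extends to a formal deformation of the braided monoidal structure. We also settle the quantization problem of Ardizzoni, Bottegoni, Sciandra and Weber: an infinitesimal $\cR$-matrix $\chi$ of a quasitriangular bialgebra $H$ comes from an $\cR$-matrix of the trivial topological bialgebra $H[[\hbar]]$ if and only if $[\chi_{12},\chi_{23}]=0$. In finite dimension this condition always holds, and over an algebraically closed field the $\cR$-matrices form a disjoint union of affine spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about integrating infinitesimal deformations of braidings. Let $(\cC,\ten,I,a,\sigma)$ be a linear braided monoidal category \cite{JS}. An \emph{infinitesimal braiding} is a natural endomorphism $t$ of the tensor product such that $\sigma\circ(\id+\hbar t)$ is a braiding modulo $\hbar^2$. Following \cite{ABSW}, the pair $(\cC,t)$ is called a \emph{pre-Cartier category}, and a \emph{Cartier category} if moreover
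\begin{equation}\label{eq:cartier}
\sigma_{X,Y}\circ t_{X,Y}=t_{Y,X}\circ\sigma_{X,Y}.
\end{equation}
For the modules over a quasitriangular (quasi-)bialgebra $(H,\cR)$, the role of $t$ is played by an \emph{infinitesimal $\cR$-matrix} $\chi\in H\ten H$.

By the work of Drinfeld \cite{DrQH,DrGal} and Cartier \cite{Car}, a symmetric Cartier category is quantized by
\begin{equation}\label{eq:formulas}
a^\Psi_{X,Y,Z}=a_{X,Y,Z}\circ\Psi\big(\hbar\, t_{X,Y}\ten\id_Z,\ \hbar\, a_{X,Y,Z}^{-1}\circ(\id_X\ten t_{Y,Z})\circ a_{X,Y,Z}\big),
\qquad
\sigma^\Psi_{X,Y}=\sigma_{X,Y}\circ e^{\frac{\hbar}{2}t_{X,Y}},
\end{equation}
where $\Psi$ is a Drinfeld associator. Esposito, Rivezzi, Schnitzer and Weber \cite{ERSW} showed that $\sigma$ need not be symmetric, provided that either \eqref{eq:cartier} holds or $[t\ten\id,\id\ten t]=0$. To our knowledge these are the most general results available. The remaining case is left open in \cite{ERSW}, where it is suggested that the exponential in \eqref{eq:formulas} is too restrictive for it.

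\vspace{0.3cm}
\noindent
We show that no hypothesis is needed: \emph{the formulas \eqref{eq:formulas} quantize every pre-Cartier category} (Theorem~\ref{thm:main}). The reason is that the defect $\sigma^{-1}t\sigma-t$ of \eqref{eq:cartier}, placed on two of three tensor factors, commutes with $t$ placed on either of the other two pairs. A Drinfeld associator is insensitive to such a term.

We then pass from order one to arbitrary order. \emph{A deformation of $\sigma$ which is a braiding modulo $\hbar^{n+1}$ always extends to a formal deformation of $(a,\sigma)$ that leaves $a$ unchanged modulo $\hbar^{n+1}$} (Theorem~\ref{thm:jets}). In other words, every obstruction to deforming a braiding can be absorbed into the associativity constraint. The higher coefficients of such a deformation need not be infinitesimal braidings, so this requires a different argument. We construct an auxiliary category in which the double braiding is pro-unipotent, and there we use Drinfeld's dequantization, in the manner of Etingof--Kazhdan \cite{EKII} and Etingof--Gelaki \cite{EG}.

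\vspace{0.3cm}
\noindent
It remains to decide when the associativity constraint can be kept. For bialgebras this is \cite[Question~2.10]{ABSW}: given $(H,\cR,\chi)$, does the trivial topological bialgebra $H[[\hbar]]$ have an $\cR$-matrix
\begin{equation}\label{eq:question}
\tilde\cR=\cR\big(1\ten1+\hbar\chi+\mathcal O(\hbar^2)\big)\,?
\end{equation}
Positive answers for families of examples are given in \cite{ABSW,BRS}. Refining a result of \cite{BRS}, it is shown in \cite[Section~4.4]{ERSW} that $[\chi_{12},\chi_{23}]=0$ is sufficient. We prove that \emph{this condition is also necessary, for every quasitriangular bialgebra}, and we describe all $\cR$-matrices of $H[[\hbar]]$ (Theorem~\ref{thm:bialg} and Corollary~\ref{cor:question}). The necessity depends on the finite rank of the tensor $\cR$, and it fails for general categories (Example~\ref{ex:nilpotent}).

For finite-dimensional quasi-bialgebras and finite tensor categories the commutator always vanishes. Faitg, Gainutdinov and Schweigert \cite{FGS} computed the Zariski tangent spaces to the variety of $\cR$-matrices of a finite-dimensional Hopf algebra. We show that, over an algebraically closed field, \emph{the scheme of braidings is smooth and each connected component is an affine space} (Theorem~\ref{thm:finite}). For the Hopf algebras $E(n)$ this can be seen from the classification of their $\cR$-matrices \cite{PVO}.

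\vspace{0.3cm}
\noindent
\emph{Structure of the paper.} Section~\ref{sec:prelim} fixes notation and states the results on associators that we use. Section~\ref{sec:inf} recalls the infinitesimal braid relations in a pre-Cartier category and proves the lemma on the defect. The first main theorem is proven in Section~\ref{sec:main}, and the second in Sections~\ref{sec:lie}--\ref{sec:jets}. Section~\ref{sec:R} treats infinitesimal $\cR$-matrices and does not depend on Sections~\ref{sec:lie}--\ref{sec:jets}.

\subsubsection*{Conventions and notations}

The field $\Bbbk$ has characteristic zero, except in Remark~\ref{rem:charp}. Categories and tensor products are $\Bbbk$-linear. By Mac Lane's coherence theorem we suppress the associativity and unit constraints in computations. We write $B_m$, $P_m$ and $S_m$ for the braid, pure braid and symmetric groups.

\section{Preliminaries}\label{sec:prelim}

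We first rewrite the axioms of a deformation as equations in algebras of natural transformations. We then recall Drinfeld associators.

\subsection{Braided monoidal categories and their deformations}\label{sec:ops}

Let $(\cC,\ten,I,\sigma)$ be a braided monoidal category. Denote by $E_m$ the algebra of natural endomorphisms of $(X_1,\dots,X_m)\mapsto X_1\ten\cdots\ten X_m$, and call the $m$ arguments \emph{strands}. We use four kinds of algebra morphisms between the $E_m$:
\begin{enumerate}
\item[i.)] \textbf{padding}, which tensors with identities on the left or right, as in $u^{12}=u\ten\id$ and $u^{23}=\id\ten u$;
\item[ii.)] \textbf{cabling}, which replaces a strand by a tensor product, as in $u^{12,3}_{X,Y,Z}=u_{X\ten Y,Z}$ and $u^{1,23}_{X,Y,Z}=u_{X,Y\ten Z}$;
\item[iii.)] \textbf{deletion}, which sets a strand equal to $I$;
\item[iv.)] \textbf{braiding}, $\beta_i(x)=\sigma_i^{-1}\circ x_{\dots,X_{i+1},X_i,\dots}\circ\sigma_i$, where $\sigma_i=\id\ten\sigma_{X_i,X_{i+1}}\ten\id$.
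\end{enumerate}
The $\beta_i$ define an action of $B_m$ on $E_m$. The first three operations intertwine this action with the operations of the same names on braids. On $E_2$ we write $T=\beta_1$ and $\bar u=Tu$. Naturality and the hexagon axioms give, for $u,v\in E_2$,
\begin{gather}
\beta_1\beta_2(u^{12})=u^{23},\quad \beta_2\beta_1(u^{23})=u^{12},\quad
\bar u^{1,23}=\beta_1\beta_2(u^{12,3}),\quad \bar u^{12,3}=\beta_2\beta_1(u^{1,23}),\label{eq:nat1}\\
\beta_1(u^{12,3})=u^{12,3},\quad \beta_2(u^{1,23})=u^{1,23},\quad [v^{12},u^{12,3}]=[v^{23},u^{1,23}]=0.\label{eq:nat2}
\end{gather}
Let $\Theta$ denote the action of the full twist, so that $\Theta=T^2$ on $E_2$. It commutes with all four operations. Indeed, the full twist is central and is sent to the full twist by deletion. A cabled full twist differs from the full twist by braids inside the cable. A padded full twist differs from it by double braidings of the whole block with the added strands. By naturality, these factors fix a cabled, respectively padded, element.

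\begin{definition}
A \textbf{deformation} of $\cC$ is a pair $\varphi\in1+\hbar E_3[[\hbar]]$, $R\in1+\hbar E_2[[\hbar]]$ such that $a\circ\varphi$ and $\sigma\circ R$, with the old unit constraints, form a braided monoidal structure on the category with morphism spaces $\mathrm{Hom}_\cC(X,Y)[[\hbar]]$.
\end{definition}

\noindent
Explicitly, this means that $\varphi_{X,I,Y}=\id$ and
\begin{align}
\varphi^{1,2,34}\,\varphi^{12,3,4}&=\varphi^{234}\,\varphi^{1,23,4}\,\varphi^{123},\label{eq:pent}\\
\beta_1\beta_2(\varphi)\,R^{1,23}\,\varphi&=\beta_1(R^{23}\varphi)\,R^{12},\label{eq:hex1}\\
\beta_2\beta_1(\varphi^{-1})\,R^{12,3}\,\varphi^{-1}&=\beta_2(R^{12}\varphi^{-1})\,R^{23}.\label{eq:hex2}
\end{align}
For $\varphi=1$ the conditions become
\begin{equation}\label{eq:jet}
R^{1,23}=\beta_1(R^{23})\,R^{12},\qquad R^{12,3}=\beta_2(R^{12})\,R^{23}.
\end{equation}

\begin{definition}
An \textbf{$n$-jet of braidings} is an element $R\in1+\hbar E_2[[\hbar]]$ satisfying \eqref{eq:jet} modulo $\hbar^{n+1}$. An \textbf{infinitesimal braiding} is an element $t\in E_2$ such that $1+\hbar t$ is a $1$-jet, that is,
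\begin{equation}\label{eq:inf}
t^{1,23}=t^{12}+\beta_1(t^{23}),\qquad t^{12,3}=t^{23}+\beta_2(t^{12}).
\end{equation}
The vector space of infinitesimal braidings is denoted by $V$.
\end{definition}

\noindent
Deleting a strand from a jet gives $1$ modulo $\hbar^{n+1}$, by \eqref{eq:jet}. In particular $t_{X,I}=t_{I,X}=0$. Condition \eqref{eq:cartier} reads $\bar t=t$.

\subsection{Drinfeld associators}

Elements $A^{ij}=A^{ji}$ of an algebra satisfy the \textbf{infinitesimal braid relations} if $[A^{ij},A^{ik}+A^{jk}]=0$ and $[A^{ij},A^{kl}]=0$ for distinct $i,j,k,l$. For three indices we write $A,B,C$ for $A^{12},A^{23},A^{13}$, and the relations say that $A+B+C$ commutes with $A$, $B$ and $C$.

A \textbf{Drinfeld associator} is the exponential $\Psi$ of a Lie series in two variables without linear terms, such that $\Psi(A,B)^{-1}=\Psi(B,A)$ and such that the infinitesimal braid relations imply
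\begin{gather}
\Psi(A^{12},A^{23}+A^{24})\Psi(A^{13}+A^{23},A^{34})=\Psi(A^{23},A^{34})\Psi(A^{12}+A^{13},A^{24}+A^{34})\Psi(A^{12},A^{23}),\label{eq:Dpent}\\
\Psi(B,C)\,e^{(A+C)/2}\,\Psi(A,B)=e^{C/2}\,\Psi(A,C)\,e^{A/2}.\label{eq:Dhex}
\end{gather}
Associators exist over $\mathbb Q$ \cite{DrGal}, and we fix one.

\begin{lemma}\label{lem:assoc}
Let $A,B,C$ satisfy the infinitesimal braid relations and let $Z$ commute with $B$ and $C$. Whenever the series converge,
\[
\Psi(A+Z,B)=\Psi(A,B)=\Psi(-B-C,B).
\]
The same holds after any permutation of the letters $A,B,C$, and after exchanging the two arguments of $\Psi$.
\end{lemma}
\begin{proof}
A Lie series without linear terms is unchanged when we add to one argument an element commuting with both arguments. Since $A+Z+B+C$ commutes with $B$ and $C$, we get $\Psi(A+Z,B)=\Psi(-B-C,B)$. This applies in particular to $Z=0$. The variants follow from the symmetry of the relations and from $\Psi(B,A)=\Psi(A,B)^{-1}$.
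\end{proof}

\noindent
Let $\cS$ be a symmetric monoidal category with symmetry $\tau$. Assume that its morphism spaces are complete and separated for linear topologies in which the operations are continuous. We call $u$ a \textbf{small Cartier element} if it is an infinitesimal braiding of $\cS$ with $u^{21}=u$ and all power series in the $u^{ij}$ converge. By the theorem of Drinfeld and Cartier, composing the constraints of $\cS$ with
\[
Q(u):=\big(\Psi(u^{12},u^{23}),\,e^{u/2}\big)
\]
gives a braided monoidal structure, which we also call $Q(u)$. We need the following converse.

\begin{theorem}[Drinfeld]\label{thm:deq}
There is a Lie series $\psi$ in two variables with the following property. Let $\cD$ be a strict braided monoidal category with complete morphism spaces. Assume that the actions of $\Bbbk P_m$ on $m$-fold tensor products extend continuously to the completion at the augmentation ideal. Put
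\[
s=\log\sigma^2,\qquad \tau=\sigma e^{-s/2},\qquad \alpha=\exp\psi(\log\sigma_1^2,\log\sigma_2^2).
\]
Then $\cS=(\cD,\ten,I,\alpha,\tau)$ is a symmetric monoidal category with identity unit constraints, $s$ is a small Cartier element of $\cS$, and $Q(s)$ is the original structure of $\cD$.
\end{theorem}

\noindent
This expresses the fact that $\Psi$ identifies the completed operads of parenthesized braids and of parenthesized chord diagrams. See \cite[\S5]{DrGal}, \cite{BN} and \cite[Chapter~10]{Fresse}, and \cite[Section~2]{EG} for the categorical form.

\section{Infinitesimal braidings in pre-Cartier categories}\label{sec:inf}

The first lemma is essentially contained in \cite[Section~4.1]{ERSW}, where up to four strands are treated. We include a proof for any number of strands, because we shall reuse the argument.

\begin{lemma}\label{lem:chords}
We have $TV=V$. For $t\in V$ and $i<j\le m$, let $t^{ij}=b(t^{12})\in E_m$, where $b\in B_m$ moves the strands $1,2$ to the positions $i,j$ and these two strands have algebraic crossing number zero. Then $t^{ij}$ does not depend on $b$, and the following hold for $t,t'\in V$.
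\begin{enumerate}
\item[i.)] $\beta_r(t^{r,r+1})=\bar t^{\,r,r+1}$. On every other $t^{ij}$, the operator $\beta_r$ applies the transposition $(r\ r{+}1)$ to the indices.
\item[ii.)] Cabling the strand $i$ or $j$ into two strands replaces $t^{ij}$ by the sum of the two corresponding elements. Other cablings, and padding, only renumber the indices.
\item[iii.)] $[t'^{\,ij},t^{ik}+t^{jk}]=0=[t'^{\,jk},t^{ij}+t^{ik}]$ for $i<j<k$, and $[t'^{\,ij},t^{kl}]=0$ for disjoint pairs.
\end{enumerate}
In particular the elements $t^{ij}$ satisfy the infinitesimal braid relations.
\end{lemma}
\begin{proof}
Apply $\beta_2$ to the first identity in \eqref{eq:inf}. By \eqref{eq:nat1} and \eqref{eq:nat2} we get $\beta_2(t^{12})=\beta_1(t^{23})$, and hence $\beta_2^2(t^{12})=t^{12}$. It follows that
\[
\bar t^{\,1,23}=\beta_1\beta_2\big(t^{23}+\beta_1(t^{23})\big)=\beta_1(\bar t^{\,23})+\bar t^{\,12},\qquad
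\bar t^{\,12,3}=\beta_2\beta_1\big(t^{12}+\beta_2(t^{12})\big)=\beta_2(\bar t^{\,12})+\bar t^{\,23}.
\]
So $T$ preserves $V$. The same is true of $T^{-1}=T\Theta^{-1}$, because $\Theta$ commutes with all operations.

The braids whose permutation preserves $\{1,2\}$ form the subgroup generated by $\beta_1,\beta_2^2,\beta_3,\dots,\beta_{m-1}$. All these generators except $\beta_1$ fix $t^{12}$, for every $t\in V$. A braid in this subgroup therefore sends $t^{12}$ to $(T^lt)^{12}$, where $l$ is the crossing number of the first two strands. This shows that $t^{ij}$ is well defined, and proves i.).

Statement ii.) follows from \eqref{eq:inf} by cabling or padding $b$. Using i.), the relations in iii.) reduce to $(i,j,k)=(1,2,3)$ and to the pairs $(1,2),(3,4)$. The former case is \eqref{eq:nat2} combined with \eqref{eq:inf}, and the latter is clear.
\end{proof}

\noindent
The next lemma takes the place of the Cartier condition.

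\begin{lemma}\label{lem:defect}
Let $t\in V$ and $z=\bar t-t$. Then $z^{12}$ commutes with $t^{13}$ and $t^{23}$, and $z^{23}$ commutes with $t^{12}$ and $t^{13}$. Consequently, $\kappa=[t^{12},t^{23}]$ satisfies $\beta_1(\kappa)=\beta_2(\kappa)=-\kappa$.
\end{lemma}
\begin{proof}
Applying $\beta_1$ to $[t^{23},t^{12}+t^{13}]=0$ gives $[t^{13},\bar t^{\,12}+t^{23}]=0$. Subtracting the relation $[t^{13},t^{12}+t^{23}]=0$ leaves $[t^{13},z^{12}]=0$. Since $z^{12}$ also commutes with $t^{12,3}=t^{13}+t^{23}$, it commutes with $t^{23}$.

Likewise, applying $\beta_2$ to $[t^{12},t^{13}+t^{23}]=0$ gives $[t^{13},t^{12}+\bar t^{\,23}]=0$. Hence $z^{23}$ commutes with $t^{13}$. It also commutes with $t^{1,23}=t^{12}+t^{13}$, and so with $t^{12}$.

Finally, $\beta_1(\kappa)=[\bar t^{\,12},t^{13}]=[t^{12},t^{13}]=-\kappa$ and $\beta_2(\kappa)=[t^{13},\bar t^{\,23}]=[t^{13},t^{23}]=-\kappa$.
\end{proof}

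\section{Deforming braided monoidal categories}

In this section we prove the two deformation theorems, first for infinitesimal braidings and then for jets of any order.

\subsection{Deformation of arbitrary pre-Cartier categories}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\cC$ be a braided monoidal category, $t$ any infinitesimal braiding of $\cC$, and $\Psi$ a Drinfeld associator. Then the constraints \eqref{eq:formulas} define a deformation $\cC_{\Psi,t}$ of $\cC$.
\end{theorem}
\begin{proof}
Put $A=\hbar t^{12}$, $B=\hbar t^{23}$, $C=\hbar t^{13}$, $\varphi=\Psi(A,B)$ and $R=e^{\hbar t/2}$. Deleting the middle strand kills $A$ and $B$, so $\varphi_{X,I,Y}=\id$. By Lemma~\ref{lem:chords}, the pentagon \eqref{eq:pent} is \eqref{eq:Dpent} for $A^{ij}=\hbar t^{ij}$.

Let $z=\bar t-t$. The operator $\beta_1$ exchanges $B$ and $C$ and sends $A$ to $A+\hbar z^{12}$. The operator $\beta_2$ exchanges $A$ and $C$ and sends $B$ to $B+\hbar z^{23}$. Lemmas~\ref{lem:defect} and~\ref{lem:assoc} therefore give
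\[
\beta_1(\varphi)=\Psi(A+\hbar z^{12},C)=\Psi(A,C),\qquad
\beta_2(\varphi)=\Psi(C,B+\hbar z^{23})=\Psi(C,B).
\]
Hence $\beta_1\beta_2(\varphi)=\Psi(B,C)$ and $\beta_2\beta_1(\varphi)=\Psi(C,A)$. The hexagons \eqref{eq:hex1} and \eqref{eq:hex2} now read
\[
\Psi(B,C)e^{(A+C)/2}\Psi(A,B)=e^{C/2}\Psi(A,C)e^{A/2},\qquad
\Psi(A,C)e^{(B+C)/2}\Psi(B,A)=e^{C/2}\Psi(B,C)e^{B/2}.
\]
The first identity is \eqref{eq:Dhex}, and the second is \eqref{eq:Dhex} with $A$ and $B$ exchanged.
\end{proof}

\begin{example}
Let $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak a$ with $\mathfrak a$ abelian. Let $t$ be the sum of the Casimir tensor of $\mathfrak{sl}_2$ and a non-symmetric tensor in $\mathfrak a\ten\mathfrak a$. This pre-Cartier structure on $\mathfrak g$-modules appears in \cite[Section~3.1]{ERSW}, and it satisfies neither \eqref{eq:cartier} nor $[t^{12},t^{23}]=0$. Tensoring $U(\mathfrak g)$ with a quasitriangular bialgebra that is not triangular gives a non-symmetric example of the same kind. Theorem~\ref{thm:main} applies to both.
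\end{example}

\begin{remark}\label{rem:charp}
The assumption on the characteristic cannot be dropped. In characteristic $p$, consider $\mathbb Z/p$-graded vector spaces, and let $t$ be multiplication by $ij$ in bidegree $(i,j)$. In any deformation, the self-braidings $q(i)\in1+\hbar\Bbbk[[\hbar]]$ of the simple objects form a quadratic form \cite{JS}. Thus $q(1)^{p^2}=q(0)=1$, which forces $q(1)=1$. So no deformation has $R=1+\hbar t+\mathcal O(\hbar^2)$.
\end{remark}

\noindent
Theorem~\ref{thm:main}, applied to $2t$, says that every $1$-jet extends to a deformation. The rest of this section proves the corresponding statement in all orders.

\begin{theorem}\label{thm:jets}
Let $\cC$ be a braided monoidal category, let $n\ge1$, and let $R$ be an $n$-jet of braidings. Then there is a deformation $(\varphi,\tilde R)$ of $\cC$ with $\varphi\equiv1$ and $\tilde R\equiv R$ modulo $\hbar^{n+1}$.
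\end{theorem}

\subsection{The Lie algebras generated by a jet}\label{sec:lie}

We first isolate a part of the $E_m$ on which pure braids act unipotently. The word \emph{degree} refers to the power of $\hbar$. We may assume that $R=e^w$ with $w=w_1+\dots+w_n$ and $w_d\in\hbar^dE_2$.

Let $M$ be the $\Bbbk$-span of the elements $T^lw_d$, $l\in\mathbb Z$. Let $L_m\subset\hbar E_m[\hbar]$ be the Lie algebra over $\Bbbk$ generated by all $b(x^{12})$ with $b\in B_m$ and $x\in M$, and put $L_0=L_1=0$. These Lie algebras are graded. The term $\Gamma^r$ of their lower central series lies in degrees at least $r$.

By \eqref{eq:jet} and the Baker--Campbell--Hausdorff formula, each $w_d$ satisfies \eqref{eq:inf} modulo $\Gamma^2L_3$. We can therefore repeat the proof of Lemma~\ref{lem:chords} with congruences in place of \eqref{eq:inf}. It shows that every $x\in M$ satisfies \eqref{eq:inf} modulo $\Gamma^2L_3$, so that the family $(L_m)$ is stable under the four operations. It also gives classes $x^{ij}\in L_m/\Gamma^2$, for $x\in M$. These classes generate $\gr L_m=\bigoplus_r\Gamma^r/\Gamma^{r+1}$ and satisfy Lemma~\ref{lem:chords} i.) and iii.) in $\gr L_m$.

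For $i<j$, let $\pi_{ij}\colon L_m\to L_2$ delete all strands except $i$ and $j$. Fix braids $b_{ij}$ as in Lemma~\ref{lem:chords}, with $b_{12}=1$, and write $Y^{ij}=b_{ij}(Y^{12})$ for a subspace $Y\subset L_2$. The map $\pi_{ij}$ sends $L_2^{ij}$ isomorphically onto $L_2$ and kills the other $L_2^{kl}$. Hence, as vector spaces,
\begin{equation}\label{eq:dec}
L_m=K_m\oplus\bigoplus_{i<j}L_2^{ij},\qquad K_m:=\bigcap_{i<j}\ker\pi_{ij}.
\end{equation}
The ideal $K_m$ is stable under $B_m$, and every summand is stable under $\Theta$.

\begin{lemma}\label{lem:J}
Let $J_m=\ker\pi_{12}$ and $g=\beta_1^2$. The Lie algebra $J_m$ is generated by elements of degree at most $n$. Moreover
\[
(g-1)(J_m\cap\Gamma^r)\subset J_m\cap\Gamma^{r+1},\qquad (p-1)(K_m\cap\Gamma^r)\subset K_m\cap\Gamma^{r+1}\quad\text{for all }p\in P_m.
\]
\end{lemma}
\begin{proof}
Let $\mathfrak j\subset\gr L_m$ be the subalgebra generated by the $y^{kl}$ with $y\in M$ and $(k,l)\neq(1,2)$. For $x\in M$ and $3\le k<l$ we have $[x^{12},y^{kl}]=0$. For $l\ge3$ we have
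\[
[x^{12},y^{1l}]=-[x^{12},y^{2l}]=[x^{1l},y^{2l}].
\]
Thus $\mathfrak j$ is an ideal, and $\gr L_m$ is the sum of $\mathfrak j$ and the image of $\gr L_2$ under padding. The map induced by $\pi_{12}$ kills $\mathfrak j$ and is left inverse to padding. So the leading term of every element of $J_m$ lies in $\mathfrak j$.

The generators of $\mathfrak j$ have representatives in $J_m$ of degree at most $n$, and the filtration $\Gamma$ is finite in each degree. Hence these representatives generate $J_m$. The generators of $\mathfrak j$ are fixed by $g$, which gives the first inclusion. The second follows because $K_m\subset J_m$ is stable under $B_m$ and $P_m$ is the normal closure of $g$.
\end{proof}

\noindent
The action of $T^2$ on $L_2$ need not be unipotent. We now remove its non-unipotent part without changing $K_m$. Let $N_m\subset L_m$ be the ideal generated by $(\Theta-1)^{3n}L_m^{\le n}$, where the superscript bounds the degree, and put $\bar L_m=L_m/N_m$. The four operations commute with $\Theta$, so they descend to the $\bar L_m$.

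\begin{lemma}\label{lem:N}
We have $N_m=\bigoplus_{i<j}N_2^{ij}$, and in particular $N_m\cap K_m=0$. Each graded piece of $\bar L_m$ is annihilated by a power of the augmentation ideal of $\Bbbk P_m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:J}, $(\Theta-1)^n$ kills $K_m^{\le n}$. So \eqref{eq:dec} shows that $N_m$ is generated by the spaces $Z^{ij}$, where $Z=(\Theta-1)^{3n}L_2^{\le n}$.

Let $x\in L_2^{\le n}$ and $y\in J_m^{\le n}$. On $L_2^{12}$ the operators $\Theta$ and $g$ agree. From $g\ten1-1=(g\ten g-1)(1\ten g^{-1})+(1\ten g^{-1}-1)$ we obtain
\[
\big[(g-1)^{3n}x^{12},y\big]=\sum_{k=0}^{3n}\binom{3n}{k}(g-1)^k\big[x^{12},\,g^{-k}(g^{-1}-1)^{3n-k}y\big].
\]
Every term vanishes by Lemma~\ref{lem:J}. If $k\le2n$, then $(g^{-1}-1)^{3n-k}y=0$. If $k>2n$, then $(g-1)^k$ kills the bracket, which lies in $J_m^{\le2n}$.

Hence $Z^{12}$ centralizes $J_m$. The centralizer of the ideal $J_m$ is an ideal, so it contains $N_2^{12}$. Since $L_m=L_2^{12}\oplus J_m$, it follows that $N_2^{12}$ is an ideal of $L_m$. So is each $N_2^{ij}$, and the first claim follows.

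The group $P_m$ acts unipotently on each graded piece of $K_m$, by Lemma~\ref{lem:J}. On each summand of $\bar L_m/K_m\cong\bigoplus_{i<j}\bar L_2$ it acts by powers of $\Theta$. The automorphism $\Theta$ is unipotent on the generators of $\bar L_2$, and hence on each graded piece.
\end{proof}

\subsection{Infinitesimal braidings of a deformed symmetric category}\label{sec:central}

Let $u$ be a small Cartier element of a symmetric monoidal category $\cS$. In this section all superscripts refer to $\cS$. Call a natural endomorphism $x$ of the tensor product \textbf{$u$-central} if it is an infinitesimal braiding of $\cS$ and $x^{12}$ commutes with $u^{13}$ and $u^{23}$. Permuting the strands, we see that each $x^{ij}$ then commutes with $u$ placed on either of the other two pairs.

\begin{lemma}\label{lem:central}
Put $\varphi=\Psi(u^{12},u^{23})$.
\begin{enumerate}
\item[i.)] If $x$ is $u$-central, then so are $x^{21}$ and $[u,x]$.
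\item[ii.)] If $x$ is $u$-central, then every $x^{ij}$ commutes with $\varphi$, and the derivative of $\Psi$ at $(u^{12},u^{23})$ in the direction $(x^{12},x^{23})$ is zero.
\item[iii.)] The infinitesimal braidings of $Q(u)$ are exactly the $u$-central elements.
\end{enumerate}
\end{lemma}
\begin{proof}
i.) The claim on $x^{21}$ is clear. For $y=[u,x]$ we have $y^{1,23}=[u^{12}+u^{13},x^{12}+x^{13}]=y^{12}+y^{13}$, and similarly $y^{12,3}=y^{13}+y^{23}$. The Lie algebra generated by $u^{13}$ and $u^{23}$ is normalized by $u^{12}$ and centralized by $x^{12}$. It is therefore centralized by $y^{12}$.

ii.) This follows from Lemma~\ref{lem:assoc}, applied to each argument of $\Psi$ in turn.

iii.) Let $x$ be an infinitesimal braiding of $Q(u)$. By Lemma~\ref{lem:chords} for $Q(u)$, the element $x^{23}$ commutes with the double braiding of the first two strands, which is $\varphi e^{u^{12}}\varphi^{-1}$. Hence it commutes with $\varphi u^{12}\varphi^{-1}$. By naturality it also commutes with $u^{12}+u^{13}$. Now $\varphi=\Psi(u^{12},-u^{12}-u^{13})$, and the substitution
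\[
A\mapsto\Psi(A,-A-C)\,A\,\Psi(A,-A-C)^{-1},\qquad C\mapsto A+C
\]
is an automorphism of $\Bbbk\langle\!\langle A,C\rangle\!\rangle$, because its linear part is invertible. So $u^{12}$ and $u^{13}$ are power series in $\varphi u^{12}\varphi^{-1}$ and $u^{12}+u^{13}$, and $x^{23}$ commutes with both of them. By symmetry, each $x^{ij}$ commutes with $u$ on the other two pairs.

Assume now only this commutation property. By Lemma~\ref{lem:assoc}, each $x^{ij}$ commutes with $\varphi$ and with all its permuted versions. The first identity of \eqref{eq:inf} for $Q(u)$ is
\[
x^{1,23}=\varphi x^{12}\varphi^{-1}+\varphi\, e^{-u^{12}/2}(\varphi^{213})^{-1}x^{13}\varphi^{213}e^{u^{12}/2}\varphi^{-1},
\]
and it reduces to $x^{1,23}=x^{12}+x^{13}$. In the same way the second reduces to $x^{12,3}=x^{13}+x^{23}$. This proves both inclusions.
\end{proof}

\begin{remark}
It is asked in \cite[Section~4.2]{ERSW} whether $\cC_{\Psi,t}$ has a non-trivial infinitesimal braiding. Lemma~\ref{lem:central} iii.), with $u=\hbar t$, decides this for symmetric Cartier categories. Take for instance the modules over a complex simple Lie algebra, with the Casimir tensor $t$. Then $V=\mathbb Ct$ and $[t^{12},t^{23}]\ne0$, so the only infinitesimal braiding of $\cC_{\Psi,t}$ is zero.
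\end{remark}

\subsection{Deformation of jets of braidings}\label{sec:jets}

\begin{proof}[Proof of Theorem~\ref{thm:jets}]
\textbf{Step 1: an auxiliary category.} Let $\mathfrak i_m\subset\Bbbk B_m$ be the ideal generated by the $p-1$ with $p\in P_m$. Let $U_{m,d}$ be the degree $d$ part of the enveloping algebra $U(\bar L_m)$. By Lemma~\ref{lem:N}, a power of $\mathfrak i_m$ annihilates $U_{m,d}$. Hence the multiplication of the smash product $U(\bar L_m)\rtimes\Bbbk B_m$, in which $\sigma_i^{-1}x\sigma_i=\beta_i(x)$, extends to
\[
\mathrm{End}_\cD(m):=\prod_{d\ge0}\ \varprojlim_r\ U_{m,d}\ten\Bbbk B_m/\mathfrak i_m^r .
\]
Let $\cD$ be the category with objects $m\ge0$, these endomorphism algebras, and no other non-zero morphisms. It is strict monoidal under juxtaposition, and it is braided by the block braids. These are natural because $\sigma$ is natural in $\cC$.

Let $\hat L_m$ be the degree completion of $\bar L_m$. It embeds into $\mathrm{End}_\cD(m)$ by the Poincar\'e--Birkhoff--Witt theorem. The cablings of an element $x\in\hat L_m$ commute with all braids and all elements of the $\bar L_k$ placed inside a cable, because this is true in $\cC$. Thus $x$ defines a natural endomorphism of the $m$-fold tensor product of $\cD$, compatibly with the four operations. In particular, $\sigma e^w$ is a braiding of $\cD$ modulo degrees greater than $n$.

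Theorem~\ref{thm:deq} applies to $\cD$ and gives $\cS$, $s$, $\tau$ and $\alpha$. For $p\in P_m$, the commutator with $\log p$ acts on $\hat L_m$ as the logarithm of the conjugation by $p$. So conjugation by $\alpha$ and by $\tau$, and the commutators with the $s^{ij}$, preserve the $\hat L_m$.

In Steps 2 and 3 superscripts refer to $\cS$, and we describe a structure on $\cD$ by the pair of factors with which the constraints of $\cS$ are composed. The original structure is $Q(s)$, and the jet is
\[
\big(\Psi(s^{12},s^{23}),\,e^{s/2}e^w\big).
\]

\textbf{Step 2: straightening the jet.} Let $\partial$ be the derivation of $\cD$ that multiplies by $d$ in degree $d$. It kills $\alpha$, $\tau$ and $s$. Applying $\partial$ to the hexagon axioms shows that $t_0=e^{-w}\partial(e^w)\in\hat L_2$ is an infinitesimal braiding of the jet, modulo degrees greater than $n$.

Define $F\in\exp\hat L_2$ and $v\in\hat L_2$ by
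\begin{equation}\label{eq:ode}
\partial F=fF,\qquad f=\frac{1}{1+e^{-D/2}}\,t_-,\qquad \partial v=\frac{D}{1-e^{-D/2}}\,t_+,
\end{equation}
where $t=Ft_0F^{-1}$, $t_\pm=\frac12(t\pm t^{21})$ and $D=\ad(s+v)$. The power series in $D$ converge, since $\ad s$ is nilpotent in each degree. As $t_0$ has no term of degree zero, the degree $d$ parts of $f$ and $\partial v$ involve only parts of $F$ and $v$ of lower degree. So \eqref{eq:ode} has a unique solution, and by induction on the degree $v^{21}=v$ and $f^{21}=-f$.

Twisting the jet by $F$ gives the pair
\[
\varphi_F=F^{23}F^{1,23}\,\Psi(s^{12},s^{23})\,(F^{12}F^{12,3})^{-1},\qquad \rho_F=F^{21}e^{s/2}e^wF^{-1}.
\]
Modulo degrees greater than $n$, this is a braided monoidal structure with infinitesimal braiding $t$. We claim that for $0\le j\le n$, modulo degrees greater than $j$,
\begin{equation}\label{eq:claim}
v\text{ is an infinitesimal braiding of }\cS\qquad\text{and}\qquad(\varphi_F,\rho_F)=Q(s+v).
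\end{equation}

This is clear for $j=0$. Assume it for $j-1$. Then $u=s+v_1+\dots+v_{j-1}$ is a small Cartier element, where $v_d$ denotes the degree $d$ part of $v$. Work modulo degrees greater than $j$. In any expression that is linear in $t$, $f$ or $\partial v$, we may replace $(\varphi_F,\rho_F)$ by $Q(u)$ and $s+v$ by $u$, because these three elements have no term of degree zero. So $t$ is an infinitesimal braiding of $Q(u)$. By Lemma~\ref{lem:central} iii.) and i.), the elements $t$, $f$ and $\partial v$ are $u$-central. In particular $v$ is an infinitesimal braiding of $\cS$. Using Lemma~\ref{lem:central} ii.) and \eqref{eq:ode}, we find
\begin{align*}
\partial\varphi_F&=(f^{23}+f^{1,23})\varphi_F-\varphi_F(f^{12}+f^{12,3})=\big[f^{12}+f^{13}+f^{23},\Psi(u^{12},u^{23})\big]\\
&=0=\partial\Psi\big((s+v)^{12},(s+v)^{23}\big),\\
\partial\rho_F&=f^{21}\rho_F+\rho_F(t-f)=e^{u/2}\big(t-(1+e^{-D/2})f\big)=e^{u/2}t_+\\
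&=e^{u/2}\,\frac{1-e^{-D/2}}{D}\,\partial v=\partial e^{(s+v)/2}.
\end{align*}
Since $\partial$ is invertible in positive degrees, \eqref{eq:claim} holds for $j$.

\textbf{Step 3: extension in $\cD$.} By \eqref{eq:claim}, $u=s+v_1+\dots+v_n$ is a small Cartier element of $\cS$. Hence $Q(u)$ is a braided monoidal structure on $\cD$ in all degrees. Its twist by $F^{-1}$ agrees with the jet in degrees at most $n$.

The $s^{ij}$ normalize the $\hat L_m$, so $\Psi(s^{12},s^{23})^{-1}\Psi(u^{12},u^{23})$ lies in $\exp\hat L_3$ and $e^{-s/2}e^{u/2}$ lies in $\exp\hat L_2$. Relative to the original strict structure of $\cD$, the twisted structure is therefore given by a solution
\[
\varphi'\in\exp\hat L_3,\qquad R'\in\exp\hat L_2
\]
of \eqref{eq:pent}--\eqref{eq:hex2}, with $\varphi'=1$ and $R'=e^w$ in degrees at most $n$. The unit constraints are still identities, so deleting any strand from $\varphi'$ gives $1$.

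\textbf{Step 4: return to $\cC$.} By \eqref{eq:dec} and Lemma~\ref{lem:N}, the ideal $K_3$ maps isomorphically onto the common kernel of the $\pi_{ij}$ in $\bar L_3$. So $\log\varphi'$ lifts uniquely to a series $\log\varphi\in\hbar E_3[[\hbar]]$ with homogeneous components in $K_3$. We have $\varphi\equiv1$ modulo $\hbar^{n+1}$, and deleting any strand from $\varphi$ gives $1$. Choose also a lift $\log\tilde R$ of $\log R'$, with components in $L_2$, that agrees with $w$ in degrees at most $n$.

For the pair $(\varphi,\tilde R)$, the quotient of the two sides of any of \eqref{eq:pent}--\eqref{eq:hex2} is the exponential of a series with components in $L_m$, where $m$ is $3$ or $4$. These components lie in $N_m$, because the equation holds in $\cD$. They also lie in $K_m$, because the equation becomes trivial when all strands but two are deleted. By Lemma~\ref{lem:N} they vanish. Thus $(\varphi,\tilde R)$ is the required deformation.
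\end{proof}

\section{Quantization of infinitesimal $\cR$-matrices}\label{sec:R}

Let $(H,\Delta,\varepsilon,\Phi,\cR)$ be a quasitriangular quasi-bialgebra, and let $\cC$ be its category of left modules. Evaluation on the regular module identifies $E_m$ with the centralizer in $H^{\ten m}$ of the image of the iterated coproduct. Under this identification $V$ is the space of infinitesimal $\cR$-matrices \cite[Section~3.2]{ERSW}. Theorem~\ref{thm:main} thus has the following form.

\begin{corollary}
For every infinitesimal $\cR$-matrix $\chi$, the elements
\[
\tilde\Phi=\Phi\,\Psi(\hbar\chi_{12},\hbar\,\Phi^{-1}\chi_{23}\Phi),\qquad\tilde\cR=\cR\,e^{\hbar\chi/2}
\]
make $H[[\hbar]]$, with undeformed product and coproduct, a topological quasitriangular quasi-bialgebra.
\end{corollary}

\noindent
We now ask when one can take $\tilde\Phi=\Phi$.

\subsection{A vanishing criterion for the commutator}

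Let $\cC$ again be arbitrary, and let $\cK\subset E_3$ be the span of the elements $[t^{12},t^{23}]$ with $t\in V$. For $\kappa\in\cK$ and $i<j<k$, define $\kappa^{ijk}\in E_m$ by moving the three strands of the padded element $\kappa^{123}$ to the positions $i,j,k$ without crossing them with each other. For $\kappa=[t^{12},t^{23}]$ this gives $[t^{ij},t^{jk}]$. Extend the notation antisymmetrically in the three indices.

By Lemmas~\ref{lem:chords} and~\ref{lem:defect}, braids act on the $\kappa^{ijk}$ by permuting the indices, and elements with disjoint sets of indices commute. Cabling the strand $i$ replaces $\kappa^{ijk}$ by the corresponding sum. For $N\ge1$ put
\[
\Sigma_N(\kappa)=\sum_{\pi\in S_N}\ \prod_{i=1}^N\kappa^{\pi(i),\,N+i,\,2N+i}\in E_{3N}.
\]
The next lemma adapts Kimura's argument that morphisms between objects of opposite parity are tensor nilpotent \cite{Kim}.

\begin{lemma}\label{lem:kimura}
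If $\kappa\in\cK$ and $\Sigma_N(\kappa)=0$ for some $N$, then $\kappa^{\ten q}=0$ for large $q$.
\end{lemma}
\begin{proof}
Take $q\ge N$ with $q>\binom{N+1}{3}$. Let $W\subset E_{3q}$ be the span of the products $\kappa^{I_1}\cdots\kappa^{I_q}$, where $I_1,\dots,I_q$ are ordered triples partitioning $\{1,\dots,3q\}$. This is an $S_{3q}$-module generated by $\kappa^{\ten q}$.

The element $e=\sum_{\pi\in S_N}\pi$ kills each of these products. If two of the indices $1,\dots,N$ lie in one triple, this follows from antisymmetry. Otherwise, up to a sign and a permutation fixing $1,\dots,N$, the result is $\Sigma_N(\kappa)\ten\kappa^{\ten(q-N)}$. By the branching rule, the Young diagram of every irreducible constituent of $W$ therefore has at most $N-1$ columns.

Suppose that $W\ne0$. By Schur--Weyl duality there is a non-zero equivariant map $W\ten\mathrm{sgn}\to(\Bbbk^{N-1})^{\ten3q}$. The generator $\kappa^{\ten q}$ is antisymmetric within each triple. It is invariant under the exchange of two triples, which is an odd permutation. Its image thus lies in $\Lambda^q(S^3\Bbbk^{N-1})$. This space is zero because $\dim S^3\Bbbk^{N-1}=\binom{N+1}{3}<q$, a contradiction.
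\end{proof}

\subsection{Quasitriangular bialgebras}

In this section $(H,\cR)$ is a quasitriangular bialgebra of any dimension. The operator $\beta_i$ is then the restriction of the linear map of $H^{\ten m}$ that flips the factors $i,i+1$ and applies $x\mapsto\cR_{i,i+1}^{-1}x\cR_{i,i+1}$. For Hopf algebras the following lemma is due to Radford \cite{Rad}.

\begin{lemma}\label{lem:radford}
There is a finite-dimensional subalgebra $H_0\subset H$ with $\cR^{\pm1}\in H_0\ten H_0$.
\end{lemma}
\begin{proof}
Let $H_1$ and $H_2$ be the smallest subspaces with $\cR\in H_1\ten H_2$. By the hexagon identities they are finite-dimensional sub-bialgebras, so $\cR^{-1}\in H_1\ten H_2$. The map $f\mapsto(f\ten\id)(\cR)$ is an algebra isomorphism from the convolution algebra $\mathrm{End}(H_1)$ to $H_1\ten H_2$, and it sends $\id$ to $\cR$. Hence $H_1$ has an antipode $S$, which is bijective because $H_1$ is finite-dimensional. For $h\in H_1$ we get, in Sweedler's notation,
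\[
\cR(1\ten h)=\cR\,\Delta(h_{(2)})\,(S^{-1}(h_{(1)})\ten1)=\Delta^{\mathrm{op}}(h_{(2)})\,\cR\,(S^{-1}(h_{(1)})\ten1)\in H_1\ten H_1H_2.
\]
Thus $H_2H_1\subset H_1H_2$, and we can take $H_0=H_1H_2$.
\end{proof}

\begin{lemma}\label{lem:legs}
Let $H_0\subset H$ be a finite-dimensional subalgebra. If $\kappa\in\cK$ lies in $H_0\ten H\ten H$, then $\kappa=0$.
\end{lemma}
\begin{proof}
The elements $\kappa^{1jk}$ arise from $\kappa^{123}$ by braids that do not involve the first strand. Hence
\[
\Pi_N=\prod_{i=1}^N\kappa^{1,\,1+i,\,1+N+i}\in H_0\ten H^{\ten2N}.
\]
For $J\subset\{1,\dots,r\}$ define a linear map $\lambda_J\colon H\to H^{\ten r}$ as follows. Apply the iterated coproduct $H\to H^{\ten|J|}$, which is the counit if $J$ is empty. Pad on the left with units. Then apply a fixed braid in $B_r$ that moves the last $|J|$ strands to $J$. We have
\[
(\lambda_J\ten\id)(\Pi_N)=\prod_{i=1}^N\ \sum_{j\in J}\kappa^{j,\,r+i,\,r+N+i}.
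\]
Put $\delta_r=\sum_J(-1)^{r-|J|}\lambda_J$. By inclusion and exclusion, $(\delta_r\ten\id)(\Pi_N)$ is the sum of $\prod_i\kappa^{\phi(i),\,r+i,\,r+N+i}$ over all surjections $\phi\colon\{1,\dots,N\}\to\{1,\dots,r\}$. It vanishes for $r>N$, and it equals $\Sigma_N(\kappa)$ for $r=N$.

The subspaces $G_N=H_0\cap\bigcap_{r>N}\ker\delta_r$ increase with $N$, so $G_N=G_{N-1}$ for some $N\ge1$. Since $\Pi_N\in G_N\ten H^{\ten2N}$ and $\delta_N$ kills $G_{N-1}$, we get $\Sigma_N(\kappa)=0$. By Lemma~\ref{lem:kimura}, a tensor power of the vector $\kappa$ vanishes. Hence $\kappa=0$.
\end{proof}

\begin{theorem}\label{thm:bialg}
Let $(H,\cR)$ be a quasitriangular bialgebra and $V$ its space of infinitesimal $\cR$-matrices. The $\cR$-matrices of the trivial topological bialgebra $H[[\hbar]]$ that reduce to $\cR$ are exactly the elements
\[
\cR\,e^{x},\qquad x\in\hbar V[[\hbar]],\quad[x^{12},x^{23}]=0.
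\]
The same statement holds modulo any power of $\hbar$.
\end{theorem}
\begin{proof}
We must determine the $x\in\hbar E_2[[\hbar]]$ for which $e^x$ satisfies \eqref{eq:jet}. Suppose that $x\in\hbar V[[\hbar]]$ and $[x^{12},x^{23}]=0$. Then $x^{12}$, $x^{13}$ and $x^{23}$ commute, and \eqref{eq:jet} follows from \eqref{eq:inf}, as in \cite[Section~4.4]{ERSW}.

Conversely, let $e^x$ satisfy \eqref{eq:jet}, and write $x=\sum_i\hbar^ix_i$. Assume inductively that $x_1,\dots,x_{j-1}\in V$ and that $[x^{12},x^{23}]\equiv0$ modulo $\hbar^j$. The coefficient of $\hbar^j$ in this commutator is $\kappa=\sum_{i=1}^{j-1}[x_i^{12},x_{j-i}^{23}]$, which lies in $\cK$ by polarization. Put $y=x_j$. The Baker--Campbell--Hausdorff formula turns the order $j$ part of \eqref{eq:jet} into
\begin{equation}\label{eq:second}
y^{1,23}=y^{12}+\beta_1(y^{23})+\tfrac12\kappa,\qquad y^{12,3}=y^{23}+\beta_2(y^{12})-\tfrac12\kappa.
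\end{equation}
Apply $\beta_2$ to the first identity and compare the result with the identity itself. By \eqref{eq:nat1}, \eqref{eq:nat2} and Lemma~\ref{lem:defect}, we obtain $\kappa=\beta_2(y^{12})-\beta_1(y^{23})$. Applying $\beta_1$ then gives
\[
\kappa=\beta_1^2(y^{23})-y^{23}=(\cR_{21}\cR_{12})^{-1}\,y_{23}\,(\cR_{21}\cR_{12})-y_{23}.
\]
So $\kappa\in H_0\ten H\ten H$, with $H_0$ as in Lemma~\ref{lem:radford}. Lemma~\ref{lem:legs} shows that $\kappa=0$, and now \eqref{eq:second} says that $y\in V$. This completes the induction. Step $j$ only used \eqref{eq:jet} modulo $\hbar^{j+1}$, which gives the last assertion.
\end{proof}

\begin{corollary}\label{cor:question}
For a pre-Cartier bialgebra $(H,\cR,\chi)$ the following are equivalent.
\begin{enumerate}
\item[i.)] The trivial topological bialgebra $H[[\hbar]]$ has an $\cR$-matrix of the form \eqref{eq:question}.
\item[ii.)] Such an $\cR$-matrix exists modulo $\hbar^3$.
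\item[iii.)] $[\chi_{12},\chi_{23}]=0$.
\end{enumerate}
They hold for every $\chi$ if $H$ is finite-dimensional.
\end{corollary}
\begin{proof}
The equivalence follows from Theorem~\ref{thm:bialg}. For the last claim, apply Lemma~\ref{lem:legs} with $H_0=H$.
\end{proof}

\noindent
For example, the Casimir tensor of $U(\mathfrak{sl}_2)$ violates iii.), so the answer to \cite[Question~2.10]{ABSW} is negative in general. The next example shows that the criterion does not extend to all categories. It also shows that the jets in Theorem~\ref{thm:jets} need not be exponentials of series of infinitesimal braidings.

\begin{example}\label{ex:nilpotent}
Let $q$ be the symmetric bilinear form on $\Bbbk^3$ with $q(a,a)=a_0a_2-a_1^2$. Let $\mathfrak n$ be the Lie algebra spanned by central elements $c_1,c_2,c_3$ and by elements $x_1^a,x_2^a,x_3^a$ depending linearly on $a\in\Bbbk^3$, with $[x_i^a,x_j^b]=q(a,b)\sum_k\epsilon_{ijk}c_k$. The tensors $\Omega_a=\sum_i(x_i^a\ten c_i+c_i\ten x_i^a)$ are invariant and commute with each other, and
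\[
[\Omega_a^{12},\Omega_b^{23}]=-q(a,b)\sum_{i,j,k}\epsilon_{ijk}\,c_i\ten c_j\ten c_k.
\]
Consider the category of finite-dimensional nilpotent $\mathfrak n$-modules, and let $\tau$ be the flip. The curve $a(\hbar)=(1,\hbar,\hbar^2)$ is isotropic, so $\tau e^{\Omega_{a(\hbar)}}$ is a family of braidings for the usual associativity constraint. It deforms $\sigma=\tau e^{\Omega_{a(0)}}$, and its first order term is $t=\Omega_{(0,1,0)}$. Nevertheless $[t^{12},t^{23}]\ne0$, as one sees on the module $U(\mathfrak n)/\mathfrak n^3U(\mathfrak n)$. By \eqref{eq:second}, the second coefficient of the logarithm of this jet is not an infinitesimal braiding of $\sigma$.
\end{example}

\subsection{Finite tensor categories}

Assume now that $\Bbbk$ is algebraically closed. Let $\cC$ be a finite tensor category in the sense of \cite{EGNO}, or the category of modules over a finite-dimensional quasi-bialgebra. In both cases the tensor powers of a non-zero morphism are non-zero. The algebras $E_m$ are finite-dimensional, because a natural endomorphism is determined by its value on a projective generator. Once a braiding $\sigma$ is fixed, the equations \eqref{eq:jet} define the scheme $\mathrm{Br}(\cC)$ of all braidings $\sigma R$ as a closed subscheme of the group of units of $E_2$. Its tangent space at $\sigma$ is $V$.

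\begin{theorem}\label{thm:finite}
Let $\sigma$ be a braiding of $\cC$. Every $t\in V$ is nilpotent and satisfies $[t^{12},t^{23}]=0$. The scheme $\mathrm{Br}(\cC)$ is smooth, and $t\mapsto\sigma e^t$ is an isomorphism from the affine space $V$ onto the connected component of $\sigma$.
\end{theorem}
\begin{proof}
Let $p$ be the minimal polynomial of $t$ and let $N$ be its degree. For $J,J'\subset\{1,\dots,r\}$, the element
\[
t_{J,J'}=\sum_{i\in J,\ j\in J'}t^{i,\,r+j}\in E_{2r}
\]
arises from $t$ by the four operations of Section~\ref{sec:ops}. Hence $p(t_{J,J'})=0$.

Take $r=N$ and sum these identities with the signs $(-1)^{|J|+|J'|}$. Only monomials that involve all $2N$ strands survive, so
\[
N!\sum_{\pi\in S_N}\prod_{i=1}^Nt^{\pi(i),\,N+i}=0.
\]
Let $\kappa=[t^{12},t^{23}]$. Expanding the commutators writes $\Sigma_N(\kappa)$ as a sum of terms $\pm X\big(\sum_\pi\prod_it^{\pi(i),\,N+i}\big)Y$, where $X$ and $Y$ are products of elements $t^{N+i,\,2N+i}$. Thus $\Sigma_N(\kappa)=0$, and Lemma~\ref{lem:kimura} gives $\kappa=0$. It follows that all the $t^{ij}$ commute.

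Next let $\lambda$ be a root of $p$, and write $p=(\xi-\lambda)p_1$. The product $\prod_{i=1}^rp_1(t^{i,\,r+i})$ is a braid conjugate of $p_1(t)^{\ten r}$, so it is non-zero. It is annihilated by every $t^{i,\,r+i}-\lambda$. The finite-dimensional commutative algebra generated by the $t^{i,\,r+j}$ therefore has a character $\omega$ with $\omega(t^{i,\,r+i})=\lambda$ for all $i$. Every $\omega(t_{J,J'})$ is a root of $p$. So for any signs $\epsilon_i=\pm1$, the number $\sum_{i,j}\epsilon_i\epsilon_j\,\omega(t^{i,\,r+j})$ is a signed sum of four roots of $p$. Its average over all choices of signs is $r\lambda$. Hence $r\lambda$ lies in the rational convex hull of a finite set that does not depend on $r$. This forces $\lambda=0$, so $t$ is nilpotent.

Consequently $t\mapsto\sigma e^t$ is a polynomial map from $V$ to $\mathrm{Br}(\cC)$. It is a closed embedding, because the logarithm inverts the exponential on unipotent elements. So the dimension of $\mathrm{Br}(\cC)$ at $\sigma$ is at least the dimension of its tangent space, and $\sigma$ is a smooth point. This holds for every braiding, so $\mathrm{Br}(\cC)$ is smooth. The component of $\sigma$ is then irreducible of dimension $\dim V$, and it equals the closed image of $V$.
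\end{proof}

\end{document}
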